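\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dz}{dz}
\DeclareMathOperator{\sign}{sign}

\title{State and parameter estimation: a nonlinear Luenberger observer of minimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nonlinear Luenberger observer with $6n$ states is constructed for the state and the parameters of a single-input single-output linear system of order $n$. It converges globally for any choice of distinct negative eigenvalues, and at a prescribed rate when the input is persistently exciting. The earlier design of Afri, Andrieu, Bako and Dufour has $8n-2$ states and requires high gain, a priori bounds and a smooth input. In steady state the new observer is exact for every input: it returns a model which reproduces the past data, hence the true one whenever these data determine it. We prove that no time-invariant observer with fewer than $6n$ states has this property.
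\end{abstract}

\section{Introduction}

This paper is concerned with the on-line estimation of the state and the parameters of a linear system of order $n$, and with the number of integrators that this task requires.

The classical solutions are the adaptive observers described in \cite{IS,NA}. Gradient schemes use about $4n$ states, but their speed is limited by the excitation. Kreisselmeier \cite{Kr} obtained an arbitrary exponential rate by integrating the Gram matrix of a regressor, which takes a number of states quadratic in $n$. More recent observers need excitation on one time interval only \cite{Bo,GL}; the one in \cite{GL} integrates a $3n\times3n$ matrix.

Another route is the method of Luenberger \cite{Lu}, in the nonlinear form developed in \cite{KK,AP}. Afri, Andrieu, Bako and Dufour \cite{AABD} applied it to the present problem. Their identifier passes the output through $4n-1$ linear filters and the input through as many, and then inverts a static map. It has a strict Lyapunov function. Its convergence \cite[Theorem~3]{AABD} is stated for multisine inputs, on bounded sets of states and parameters, and for eigenvalues multiplied by a sufficiently large gain. Injectivity can also be obtained without high gain, for almost all eigenvalues, by the results of \cite{BA}; see \cite{Ar,YO} for related results on regressor extension. The exceptional eigenvalues then depend on the signals.

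We keep only $n$ of the filters of \cite{AABD} on each signal, and we correlate their states with the input and the output. This gives $6n$ states in all, and the following results.
\begin{itemize}
\item For an arbitrary parameterization, high gain is not needed, and the differential observability assumed in \cite[Theorem~2]{AABD} is weakened to backward distinguishability (Theorems~\ref{th:inj} and~\ref{th:gen}).
\item For the identification problem, convergence is global. The input may be discontinuous, and its excitation may fade exponentially (Theorem~\ref{th:conv}).
\item The observer is exact in steady state for every input, and $6n$ is the smallest dimension for which this is possible (Theorem~\ref{th:min}).
\item Identification under excitation on a single interval is possible with $8n$ states and impossible with fewer than $6n-2$ (Theorem~\ref{th:finite}).
\end{itemize}

The estimate itself is the least squares estimate with exponential forgetting \cite{Kr,IS}. The saving in dimension comes from the low displacement rank of its Gram matrix. This structure underlies the fast least squares algorithms of discrete time \cite{LMF,MR} and the description of state covariances in \cite{Ge}. The lower bounds are the main contribution, and we know of no earlier bound of this kind for adaptive observers. They use the Borsuk--Ulam theorem, as do the lower bounds for continuous encodings in approximation theory \cite{DHM}.

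Section~\ref{sec:gen} treats general parameterized systems. Section~\ref{sec:id} specializes the observer to a canonical realization, for which it is explicit. Section~\ref{sec:min} is devoted to the minimal dimension. The longer proofs are in the appendix.

\medskip
\noindent\textbf{Notations:}
\begin{itemize}
\item $\one=(1,\dots,1)^\top\in\RR^n$, and $1_J$ is the indicator function of a set $J$.
\item $|\cdot|$ is the Euclidean norm. For a polynomial, it is the norm of the vector of coefficients.
\item $G^+$ is the Moore--Penrose inverse of a matrix $G$.
\item $D=d/dt$, in the sense of distributions. Inputs are measurable and locally bounded.
\item For $a\in\RR^n$, $r_a(s)=a_1s^{n-1}+\dots+a_n$ and $p_a(s)=s^n+r_a(s)$.
\end{itemize}

\section{A nonlinear Luenberger observer for parameterized linear systems}\label{sec:gen}

\subsection{Problem statement}

Consider the system
\begin{equation}\label{eq:sys}
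\dot x=A(\theta)x+B(\theta)u,\qquad y=C(\theta)x,
\end{equation}
with $x\in\RR^n$, scalar $u$ and $y$, and an unknown constant $\theta$ in a subset $\Theta$ of a Euclidean space. The extended state $\xi=(x,\theta)$ is to be estimated. The next definition describes what the data can reveal about it.

\begin{definition}[Records]
Let $J$ be an interval with nonempty interior and with a largest element $t_1$. A \emph{record} on $J$ is a pair $(u,y)$ produced on $J$ by a solution of \eqref{eq:sys}. A point $(x,\theta)$ \emph{explains} the record if the solution with parameter $\theta$, input $u$ and value $x$ at time $t_1$ has output $y$ on $J$. The record is \emph{informative} if it has only one explanation.
\end{definition}

\subsection{Dynamics of the observer}

Throughout the paper, $\lambda_1,\dots,\lambda_n$ are arbitrary distinct negative numbers, $\Lambda=\Diag(\lambda_i)$, and
\[
0<\mu<2\min_i|\lambda_i| .
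\]
The observer has state $\zeta=(z,w,c,d)\in\RR^n\times\RR^n\times\RR^{2n}\times\RR^{2n}$ and dynamics
\begin{equation}\label{eq:obs}
\dot z=\Lambda z+\one y,\qquad \dot w=\Lambda w+\one u,\qquad
\dot c=-\mu c+\phi y,\qquad \dot d=-\mu d+\phi u,
\end{equation}
where $\phi=(z,w)$. The first two equations have the form
\begin{equation}\label{eq:phi}
\dot\phi=\Diag(\nu_i)\phi+L_yy+L_uu,
\end{equation}
with $\nu_i=\nu_{n+i}=\lambda_i$, $L_y=(\one,0)$ and $L_u=(0,\one)$. Define a symmetric matrix $G$, a static function of $\zeta$, by
\begin{equation}\label{eq:G}
G_{ij}=\frac{H_{ij}}{\nu_i+\nu_j+\mu},\qquad
H=\phi\phi^\top-L_yc^\top-cL_y^\top-L_ud^\top-dL_u^\top .
\end{equation}

\begin{lemma}[Gram matrix]\label{lem:gram}
For all signals $u,y$ and all initial conditions,
\begin{equation}\label{eq:Gdot}
\dot G=-\mu G+\phi\phi^\top .
\end{equation}
The same is true for any system of the form \eqref{eq:phi}, of any dimension, with $\nu_i+\nu_j+\mu\neq0$ for all $i,j$.
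\end{lemma}

\begin{proof}
When $H$ is differentiated, the terms containing $y$ or $u$ cancel. There remains
\[
\dot H_{ij}=(\nu_i+\nu_j)\phi_i\phi_j+\mu(\phi_i\phi_j-H_{ij}).
\]
Division by $\nu_i+\nu_j+\mu$ gives the result.
\end{proof}

To relate $\zeta$ to the system, let $p_\Lambda(s)=\prod_i(s-\lambda_i)$. To each $(x,\theta)$ associate $\chi\in\RR^n$ and $\vartheta=(\alpha,\beta)\in\RR^{2n}$ by
\begin{equation}\label{eq:coord}
\chi_i=\frac{C\adj(\lambda_iI-A)x}{p_\Lambda'(\lambda_i)},\qquad
\alpha_i=-\frac{\det(\lambda_iI-A)}{p_\Lambda'(\lambda_i)},\qquad
\beta_i=\frac{C\adj(\lambda_iI-A)B}{p_\Lambda'(\lambda_i)} .
\end{equation}
We have $\adj(sI-A)A=s\adj(sI-A)-\det(sI-A)I$. By Lagrange interpolation, $\one^\top\chi$ is the coefficient of $s^{n-1}$ in $C\adj(sI-A)x$, which is $Cx$. Hence solutions of \eqref{eq:sys} are mapped to solutions of
\begin{equation}\label{eq:chi}
\dot\chi=\Lambda\chi+\alpha y+\beta u,\qquad y=\one^\top\chi .
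\end{equation}
Put $\Phi=[\,\Diag(z)\ \ \Diag(w)\,]$, so that $\one^\top\Phi=\phi^\top$, and introduce the errors
\[
e=\chi-\Phi\vartheta,\qquad f=c-G\vartheta .
\]
From \eqref{eq:obs}, \eqref{eq:Gdot} and \eqref{eq:chi},
\begin{equation}\label{eq:err}
y-\phi^\top\vartheta=\one^\top e,\qquad \dot e=\Lambda e,\qquad \dot f=-\mu f+\phi\,\one^\top e .
\end{equation}

\begin{remark}
The equation $e=0$ is the relation $z=T(x,\theta,w)$ of \cite{AABD} with its denominators cleared. In this form, the $\lambda_i$ do not have to avoid the spectrum of $A(\theta)$.
\end{remark}

\subsection{Injectivity}

For a bounded record on $(-\infty,0]$, the stable cascade \eqref{eq:obs} has exactly one bounded solution, its steady state. The value of this solution at time $0$ retains all that the record says about $(x,\theta)$.

\begin{theorem}[Injectivity]\label{th:inj}
Consider a bounded record on $(-\infty,0]$ and the bounded solution of \eqref{eq:obs}. A point $(x,\theta)$ explains the record if and only if its image by \eqref{eq:coord} satisfies
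\begin{equation}\label{eq:normal}
\chi=\Phi(0)\vartheta,\qquad G(0)\vartheta=c(0).
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $(x,\theta)$ explains the record. By \eqref{eq:err}, $\sum_ie_i(0)\exp(\lambda_it)=y-\phi^\top\vartheta$ is bounded on $(-\infty,0]$. The $\lambda_i$ being distinct and negative, $e=0$. Then $f$ is a bounded solution of $\dot f=-\mu f$, so $f=0$. This proves \eqref{eq:normal}, and also that $y=\phi^\top\vartheta$.

Conversely, assume \eqref{eq:normal}, and let $\vartheta^\circ$ correspond to some explanation of the record. Then $G(0)(\vartheta-\vartheta^\circ)=0$. Lemma~\ref{lem:gram} gives $G(0)=\int_{-\infty}^0\exp(\mu s)\phi\phi^\top ds$, so $\phi^\top\vartheta=\phi^\top\vartheta^\circ=y$ on $(-\infty,0]$. Therefore $t\mapsto\Phi(t)\vartheta$ solves \eqref{eq:chi}, has output $y$, and equals $\chi$ at time $0$. By uniqueness, it is the image of the solution of \eqref{eq:sys} through $(x,\theta)$.
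\end{proof}

\subsection{Construction of the estimate}

Let $\mathcal C\subset\RR^n\times\Theta$ be compact and let $A,B,C$ be continuous. Theorem~\ref{th:inj} suggests the estimate
\begin{equation}\label{eq:argmin}
\hat\xi(t)\in\operatorname*{arg\,min}_{(x,\theta)\in\mathcal C}\ \big(|\chi-\Phi(t)\vartheta|+|c(t)-G(t)\vartheta|\big).
\end{equation}
Given the input, let $Y_t(\xi)$ be the output of the solution which passes through $\xi$ at time $t$.

\begin{assumption}[Uniform backward distinguishability]\label{ass}
There are $\Delta>0$ and a continuous strictly increasing function $\varrho$ with $\varrho(0)=0$ such that, for all $t\ge\Delta$ and $\xi,\xi^*\in\mathcal C$,
\[
\|Y_t(\xi)-Y_t(\xi^*)\|_{L^2(t-\Delta,t)}\ge\varrho(|\xi-\xi^*|).
\]
\end{assumption}

\begin{theorem}\label{th:gen}
Let $u$ be bounded and let Assumption~\ref{ass} hold. For every solution $\xi(t)$ which stays in $\mathcal C$ and every $\zeta(0)$, the observer \eqref{eq:obs}, \eqref{eq:argmin} satisfies $|\hat\xi(t)-\xi(t)|\to0$. If $\varrho$ is linear and $A,B,C$ are Lipschitz on $\mathcal C$, the error is $O(\exp(-\mu t/2))$.
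\end{theorem}

The proof is in Appendix~\ref{app:gen}.

\begin{remark}
In \cite[Theorem~2]{AABD}, the input and its first $r-1$ derivatives are bounded, and the derivatives of order $0,\dots,r-1$ of $Y_t(\xi)-Y_t(\xi^*)$ at time $t$ form a vector of norm at least $L|\xi-\xi^*|$. If this holds at all times and $A,B,C$ are Lipschitz, Assumption~\ref{ass} holds with a linear $\varrho$. Indeed, up to constant factors, the Taylor polynomial has norm at least $\epsilon^{r-1/2}|\xi-\xi^*|$ in $L^2(t-\epsilon,t)$, and the remainder has norm at most $\epsilon^{r+1/2}|\xi-\xi^*|$. It suffices to fix $\epsilon$ small.
\end{remark}

\section{Application to system identification}\label{sec:id}

\subsection{The canonical realization}

From now on, $\theta=(a,b)$ ranges over the whole of $\RR^{2n}$ and the system is
\begin{equation}\label{eq:can}
\dot x=Sx-ay+bu,\qquad y=Cx=x_1,
\end{equation}
where $Sx=(x_2,\dots,x_n,0)$. This realization is observable and satisfies $p_a(D)y=r_b(D)u$. Here $\det(sI-A)=p_a(s)$ and $C\adj(sI-A)x=r_x(s)$. Thus \eqref{eq:coord} consists of a linear bijection $x\mapsto\chi$ and an affine bijection $\theta\mapsto\vartheta$, both known.

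We call $\theta$, or $\xi$, \emph{controllable} if \eqref{eq:can} is controllable, that is, if $p_a$ and $r_b$ are coprime. In that case the Sylvester map
\begin{equation}\label{eq:syl}
(q_1,q_2)\mapsto r_bq_1+p_aq_2
\end{equation}
is a bijection from the pairs of polynomials of degree less than $n$ onto the polynomials of degree less than $2n$.

\begin{lemma}\label{lem:two}
Suppose that two distinct points $\xi$ and $\xi^*$ explain the same record, and that $\xi$ is controllable. Then $q=p_ar_{b^*-b}-r_br_{a^*-a}$ is not zero and $q(D)u=0$. In particular, $u$ is almost everywhere equal to an analytic function.
\end{lemma}

\begin{proof}
Since $q=p_ar_{b^*}-p_{a^*}r_b$, we have $q(D)u=(p_ap_{a^*}-p_{a^*}p_a)(D)y=0$. If $q=0$, then $\theta=\theta^*$ because \eqref{eq:syl} is injective, and $x=x^*$ by observability.
\end{proof}

Hence a record of a controllable system is informative as soon as its input has a jump in the interior of the interval.

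\subsection{Exciting inputs}

Lemma~\ref{lem:two} leads us to measure how far $u$ is from solving a differential equation of order less than $2n$. Fix $\Delta>0$.

\begin{definition}[Excitation level]
For $t\ge\Delta$, let
\[
\mathcal E(t)=\min_q\ \sup_\psi\ \int_{t-\Delta}^tu\;q(-D)\psi\;ds ,
\]
where $q$ ranges over the real polynomials with $\deg q<2n$ and $|q|=1$, and $\psi$ over the functions in $C_c^\infty(t-\Delta,t)$ with $\|\psi\|_{H^{2n}}\le1$.
\end{definition}

The supremum is a seminorm of $q$. So $\mathcal E(t)>0$ if and only if no nonzero $q$ of degree less than $2n$ satisfies $q(D)u=0$ on $(t-\Delta,t)$. Moreover, $\mathcal E(t)$ is a continuous function of $u(t+\cdot)\in L^2(-\Delta,0)$. By compactness of the set of phases, $\inf_t\mathcal E(t)>0$ for every finite sum of sinusoids with at least $n$ distinct positive frequencies, and for every square wave of period less than $\Delta$. If such an input is multiplied by $\exp(-\gamma t)$, the same argument bounds $\mathcal E(t)$ from below by a positive multiple of $\exp(-\gamma t)$.

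\begin{proposition}\label{prop:exc}
If $\theta$ is controllable, there is $\kappa>0$, depending only on $\theta$, $\Lambda$ and $\Delta$, such that for all inputs, all initial conditions and all $t\ge\Delta$,
\[
\int_{t-\Delta}^t\phi\phi^\top ds\ge\kappa\,\mathcal E(t)^2I .
\]
\end{proposition}

\begin{proof}
For $v\in\RR^{2n}$, put
\[
q_1(s)=\sum_{i=1}^nv_i\frac{p_\Lambda(s)}{s-\lambda_i},\qquad
q_2(s)=\sum_{i=1}^nv_{n+i}\frac{p_\Lambda(s)}{s-\lambda_i},\qquad q=r_bq_1+p_aq_2 .
\]
By \eqref{eq:obs}, $p_\Lambda(D)(v^\top\phi)=q_1(D)y+q_2(D)u$. Applying $p_a(D)$ gives $(p_ap_\Lambda)(D)(v^\top\phi)=q(D)u$. Test this identity against $\psi$ and use the Cauchy--Schwarz inequality. This yields $|q|\,\mathcal E(t)\le M\|v^\top\phi\|_{L^2(t-\Delta,t)}$, where $M$ depends only on $p_ap_\Lambda$. The linear map $v\mapsto q$ is bijective, and the result follows.
\end{proof}

\subsection{Explicit estimate and global convergence}

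The equations \eqref{eq:normal} can now be solved without any minimization over a set. We take
\begin{equation}\label{eq:inv}
\hat\vartheta=G^+c,\qquad\hat\chi=\Phi\hat\vartheta,
\end{equation}
and obtain $(\hat x,\hat\theta)$ by inverting \eqref{eq:coord}. Let
\[
Q=\int_0^\infty\exp(\mu s)\exp(\Lambda s)\one\one^\top\exp(\Lambda s)\,ds>0,\qquad
Q_{ij}=\frac{-1}{\lambda_i+\lambda_j+\mu}.
\]
By \eqref{eq:Gdot}, the open set $\{G>0\}$ is forward invariant. It contains the point $\phi=0$, $c=L_y/2$, $d=L_u/2$, at which $G=\Diag(Q,Q)$. The map \eqref{eq:inv} is smooth on this set.

\begin{proposition}[Strict Lyapunov function]\label{prop:lyap}
On $\{G>0\}$, the function $V=\tilde\vartheta^\top G\tilde\vartheta+e^\top Qe$, where $\tilde\vartheta=\hat\vartheta-\vartheta$, satisfies
\[
\dot V=-\mu V-(\hat x_1-y)^2 .
\]
\end{proposition}

\begin{proof}
Let $\varepsilon=\one^\top e$. Since $\tilde\vartheta=G^{-1}f$, equations \eqref{eq:Gdot} and \eqref{eq:err} give
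\[
\frac{d}{dt}\big(\tilde\vartheta^\top G\tilde\vartheta\big)
=2\tilde\vartheta^\top\dot f-\tilde\vartheta^\top\dot G\tilde\vartheta
=-\mu\tilde\vartheta^\top G\tilde\vartheta+2\varepsilon\,\phi^\top\tilde\vartheta-(\phi^\top\tilde\vartheta)^2 .
\]
The derivative of $e^\top Qe$ is $-\mu e^\top Qe-\varepsilon^2$. Add the two and use $\hat x_1-y=\phi^\top\tilde\vartheta-\varepsilon$.
\end{proof}

\begin{theorem}[Global convergence]\label{th:conv}
Let $\theta$ be controllable, and suppose that
\[
m(t)=\sup_{\Delta\le s\le t}\exp(\mu s/2)\,\mathcal E(s)
\]
tends to infinity. Then, for all $x(0)\in\RR^n$ and $\zeta(0)\in\RR^{6n}$, the observer \eqref{eq:obs}, \eqref{eq:inv} satisfies
\[
|\hat\theta(t)-\theta|=O(1/m(t)).
\]
If $u$ and $y$ are bounded, then also $|\hat x(t)-x(t)|=O(1/m(t))$. When $\inf_t\mathcal E(t)>0$, these bounds are $O(\exp(-\mu t/2))$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:gram} and Proposition~\ref{prop:exc},
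\[
\exp(\mu t)G(t)=G(0)+\int_0^t\exp(\mu s)\phi\phi^\top ds\ \ge\ G(0)+\kappa\exp(-\mu\Delta)\,m(t)^2I .
\]
So there are $t_0$ and $\kappa'>0$ such that $\exp(\mu t)G(t)\ge\kappa'm(t)^2I>0$ for $t\ge t_0$. Proposition~\ref{prop:lyap} then gives
\[
\kappa'm(t)^2|\tilde\vartheta(t)|^2\le\exp(\mu t)V(t)\le\exp(\mu t_0)V(t_0),
\]
which is the first claim. If $u$ and $y$ are bounded, so are $\Phi$ and $\mathcal E$. Hence $|e(t)|=O(\exp(-\mu t/2))=O(1/m(t))$, and the second claim follows from $\hat\chi-\chi=\Phi\tilde\vartheta-e$.
\end{proof}

\subsection{Robustness}

Consider the disturbed system
\[
\dot x=Sx-ax_1+bu+\delta_x,\qquad\dot\theta=\delta_\theta,\qquad y=x_1+\delta_y ,
\]
and write $\delta=(\delta_x,\delta_\theta,\delta_y)$. The gain in the following estimate is governed by the matrix $G(t)$, which is available on line.

\begin{proposition}[Robustness]
Suppose that $u$, $y$, $\theta$, $x(0)$ and $\zeta(0)$ are bounded by $M$. There is $M'$, depending only on $M$, $\Lambda$ and $\mu$, such that whenever $G(t)\ge\gamma I$ with $0<\gamma\le1$,
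\[
|\hat x(t)-x(t)|+|\hat\theta(t)-\theta(t)|\le\frac{M'}{\gamma}\Big(\exp(-\mu t/2)+\sup_{[0,t]}|\delta|\Big).
\]
\end{proposition}

\begin{proof}
The state $\zeta$ is bounded, and \eqref{eq:Gdot} is not affected by the disturbances. Hence $\dot e=\Lambda e+O(|\delta|)$ and $\dot f=-\mu f+\phi\one^\top e+O(|\delta|)$. By variation of constants, $e$ and then $f$ are $O(\exp(-\mu t/2)+\sup_{[0,t]}|\delta|)$. Finally, $\tilde\vartheta=G^{-1}f$ and $\hat\chi-\chi=\Phi\tilde\vartheta-e$.
\end{proof}

\section{Minimal dimension of an observer}\label{sec:min}

\subsection{Exact observers}

We now compare \eqref{eq:obs} with all observers for \eqref{eq:can} of the form
\begin{equation}\label{eq:any}
\dot\zeta=F(\zeta,u,y),\qquad(\hat x,\hat\theta)=h(\zeta),\qquad\zeta\in\RR^N .
\end{equation}
The map $F$ is continuous, and Lipschitz in $\zeta$ on compact sets. No regularity is required of $h$.

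\begin{definition}[Exact observer]\label{def:exact}
The observer \eqref{eq:any} is \emph{exact} if the following two properties hold.
\begin{enumerate}
\item For each $M$, the solutions which start from $\zeta=0$ and are driven by records bounded by $M$ remain in a common bounded set.
\item For every bounded record on $(-\infty,0]$ and every bounded solution $\zeta$ driven by it, $h(\zeta(0))$ explains the record.
\end{enumerate}
\end{definition}

For an informative record, the second property says that $h$ maps the steady state to the true $(x,\theta)$. This is the left inverse property on which a Luenberger design rests. For the other records, it asks for one of the models that the data leave possible.

\begin{theorem}[Minimal dimension]\label{th:min}
For every $n\ge1$, the smallest dimension of an exact observer for \eqref{eq:can} is $6n$. It is attained by \eqref{eq:obs}, \eqref{eq:inv}.
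\end{theorem}

The proof is in Appendix~\ref{app:min}. The count arises as follows. Some records are explained by all the points of a line in $\RR^{3n}$. These lines depend on $6n-3$ parameters, and the observer has to remember the line. A short pulse added to the input then singles out one point. The observer must also register the occurrence of the pulse, the position of the point on the line, and the displacement of the output. This takes three more dimensions.

\begin{remark}
No observer with a linear $F$, such as that of \cite{AABD}, is exact, whatever its dimension. Take two distinct controllable systems at rest before time $-1$. Among the step functions supported in $[-1,0]$, there is a nonzero input which satisfies the $2N$ linear conditions that $\zeta(0)=0$ for both systems. The two records are informative by Lemma~\ref{lem:two}, yet they lead to the same estimate.
\end{remark}

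\begin{remark}
Theorem~\ref{th:min} concerns observers which handle every input. It does not rule out smaller observers which converge under persistent excitation, such as the gradient schemes. It counts integrators only, and not the cost of evaluating $h$.
\end{remark}

\subsection{Excitation on a single interval}

The observer \eqref{eq:obs} eliminates the unknown initial condition by forgetting it. If the data are informative only during a finite time, the initial condition has to be annihilated, as in \cite{Pin}, or estimated, as in \cite{Bo,GL}. We follow the second approach and allow the larger class of observers
\begin{equation}\label{eq:tv}
\dot\zeta=F(t,\zeta,u,y),\qquad\zeta(0)=\zeta_0\in\RR^N,\qquad(\hat x,\hat\theta)=h(t,\zeta,u,y).
\end{equation}
Again $F$ is continuous and Lipschitz in $\zeta$ on compact sets, and $h$ is arbitrary. The second part of the next theorem shows that nearly $6n$ states are needed in this class too, even for mere asymptotic convergence.

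\begin{theorem}\label{th:finite}
\leavevmode
\begin{enumerate}
\item There is an observer \eqref{eq:tv} with $N=8n$ whose estimate explains the record on $[0,t]$ for all $\theta$, $x(0)$, $u$ and $t>0$. It therefore equals $(x(t),\theta)$ as soon as this record is informative.
\item Suppose that an observer \eqref{eq:tv} has the following property for every controllable $\theta$ with $p_a$ Hurwitz, every $x(0)$ and every bounded input: its solution exists on $[0,\infty)$, and $\hat\theta(t)\to\theta$ if the record is informative on some interval $[0,t_1]$. Then $N\ge6n-2$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:finite}.

\section{Conclusions}

A nonlinear Luenberger observer with $6n$ states has been given for the state and the parameters of a linear system. It needs no high gain. For the canonical realization it is explicit, converges globally and has a strict Lyapunov function, and its dimension is the least possible among exact observers. For identification from a single exciting interval, the minimal dimension has only been located between $6n-2$ and $8n$; its exact value remains open.

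\appendices

\section{Proof of Theorem \ref{th:gen}}\label{app:gen}

Below, $M$ denotes constants which do not depend on $t$, and $\|\cdot\|$ is the norm of $L^2(t-\Delta,t)$. Since $u$ and $y$ are bounded, so is $\phi$. By \eqref{eq:err}, the cost in \eqref{eq:argmin} is at most $M\exp(-\mu t/2)$ at the true point, hence also at the minimizer.

Fix $t\ge\Delta$. Let $(\hat\chi,\hat\vartheta)$ be the image of $\hat\xi(t)$, with $\hat\vartheta=(\hat\alpha,\hat\beta)$, and let $\tilde\vartheta=\hat\vartheta-\vartheta$. These vectors are bounded because $\mathcal C$ is compact, and $|G(t)\tilde\vartheta|\le M\exp(-\mu t/2)$. By \eqref{eq:Gdot},
\[
\exp(-\mu\Delta)\|\phi^\top\tilde\vartheta\|^2
\le\tilde\vartheta^\top\big(G(t)-\exp(-\mu t)G(0)\big)\tilde\vartheta
\le M\big(\exp(-\mu t/2)|\tilde\vartheta|+\exp(-\mu t)\big).
\]
Let $\chi^*$ be the solution of \eqref{eq:chi} with parameter $\hat\vartheta$ and $\chi^*(t)=\hat\chi$. Its output is $y^*=Y_t(\hat\xi(t))$. The function $e^*=\chi^*-\Phi\hat\vartheta$ satisfies
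\[
\dot e^*=\Lambda e^*+\hat\alpha(y^*-y),\qquad
y^*-y=\one^\top e^*+\phi^\top\tilde\vartheta-\one^\top e,\qquad
|e^*(t)|\le M\exp(-\mu t/2).
\]
Gronwall's inequality, applied backward on $[t-\Delta,t]$, gives $\|y^*-y\|\le M(\|\phi^\top\tilde\vartheta\|+\exp(-\mu t/2))$. With Assumption~\ref{ass},
\[
\varrho\big(|\hat\xi(t)-\xi(t)|\big)^2\le M\big(\exp(-\mu t/2)|\tilde\vartheta|+\exp(-\mu t)\big).
\]
The right-hand side tends to zero, which proves convergence. In the Lipschitz case, $|\tilde\vartheta|\le M|\hat\xi(t)-\xi(t)|$. If $\varrho$ is linear, the resulting quadratic inequality gives $|\hat\xi(t)-\xi(t)|\le M\exp(-\mu t/2)$.

\section{Records explained by a line}\label{app:lines}

Let $\mathcal L$ be the set of affine lines in $\RR^{3n}=\{(x,a,b)\}$ on which $x_1$ is constant and $b_1$ is not. Each of them has a unique parameterization
\[
\ell(k)=(x^0,a^0,b^0)+k\,(x^1,a^1,b^1),\qquad b^0_1=0,\quad b^1_1=1,\quad x^1_1=0 .
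\]
Thus $k$ is the coordinate $b_1$ of $\ell(k)$, and $\mathcal L$ is identified with $\RR^{6n-3}$. To $\ell$ we associate the autonomous linear system
\begin{equation}\label{eq:line}
\dot x^0=Sx^0-a^0y+b^0u,\qquad\dot x^1=Sx^1-a^1y+b^1u,\qquad
y=x^0_1,\qquad u=a^1_1y-(Sx^1)_1,
\end{equation}
initialized at time $0$ with the coordinates of $\ell$. The choice of $u$ keeps $x^1_1$ equal to zero, so we regard \eqref{eq:line} as a system of dimension $2n-1$. Its signals are denoted by $(u_\ell,y_\ell)$ and called the record of $\ell$. They are analytic on $\RR$.

For every $k$, the function $x^0+kx^1$ solves \eqref{eq:can} with the parameter of $\ell(k)$, input $u_\ell$ and output $y_\ell$. In particular, two points with the same $x_1$ and different $b_1$ produce the same output under the input of the line that joins them.

For $s_0\in\{1,-1\}$, define the line $\ell_0$ by
\[
p_{a^0}=(s-s_0)^n,\quad b^0=0,\quad x^0=(0,\dots,0,1),\qquad
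r_{a^1}=\tfrac1{10},\quad r_{b^1}=(s-s_0)^{n-1},\quad x^1=0 .
\]

\begin{lemma}\label{lem:ball}
If $\mathcal B\subset\mathcal L$ is a closed ball with center $\ell_0$ and sufficiently small radius $\rho>0$, then for every $\ell\in\mathcal B$:
\begin{enumerate}
\item[(i)] the eigenvalues of \eqref{eq:line} lie in the disc $|s-s_0|<1/2$;
\item[(ii)] $\ell(k)$ is controllable for all $k\ge3$;
\item[(iii)] on any interval ending at $0$, the explanations of $(u_\ell,y_\ell)$ are exactly the points of $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
At $\ell_0$, the system \eqref{eq:line} is block triangular, and its diagonal blocks have characteristic polynomials $p_{a^0}$ and $r_{b^1}$. This gives (i) by continuity.

A common root of $p_{a^0}+kr_{a^1}$ and $r_{b^0}+kr_{b^1}$ is a root of $p_{a^0}r_{b^1}-r_{a^1}r_{b^0}$. This last polynomial is monic of degree $2n-1$, and equals $(s-s_0)^{2n-1}$ at $\ell_0$. For small $\rho$, the inequality $|p_{a^0}|<3|r_{a^1}|$ therefore holds at all of its roots. This gives (ii).

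At $\ell_0$ we have $y=t^{n-1}\exp(s_0t)/(n-1)!$. From $x^1_1\equiv0$ we get $r_{b^1}(D)u=r_{a^1}(D)y$, that is, $(D-s_0)^{n-1}u=y/10$. So $u$ is $\exp(s_0t)$ times a polynomial of degree $2n-2$, and $u,Du,\dots,D^{2n-2}u$ are linearly independent. This independence persists for $\ell$ near $\ell_0$, and by analyticity it holds on every interval. The polynomials $q$ of degree less than $2n$ with $q(D)u_\ell=0$ thus form a space of dimension at most one.

Now apply Lemma~\ref{lem:two} with $\xi=\ell(3)$. The map $\theta^*-\theta\mapsto q$ is linear and injective, so the parameters of all the explanations lie on one line. The parameters of the points of $\ell$ already fill that line. By observability, an explanation is determined by its parameter, and (iii) follows.
\end{proof}

\begin{lemma}[Common continuation]\label{lem:cont}
Let $\ell\neq\ell'$ be in $\mathcal B$, with $y_\ell(0)=y_{\ell'}(0)$, and let $J$ be an interval ending at $0$. There are $k\in[3,4]$ and $k'\in[5,6]$ with the following property. Let $\ell''$ be the line through $\ell(k)$ and $\ell'(k')$, and continue the records of $\ell$ and $\ell'$ for $t>0$ by the record of $\ell''$. Then, for every $\epsilon>0$, both continued records are informative on $J\cup[0,\epsilon]$. Their explanations have $b_1=k$ and $b_1=k'$ respectively.
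\end{lemma}

\begin{proof}
Two distinct lines share at most one point, so we can choose $\ell(k)\notin\ell'$ and $\ell'(k')\notin\ell$. These points have the same $x_1$ and different $b_1$, hence $\ell''\in\mathcal L$. The continued records are produced by the solutions which pass through these two points at time $0$.

Suppose that the first record is not informative. Its input is analytic by Lemma~\ref{lem:two}, so $u_\ell=u_{\ell''}$ on $\RR$. Then $y_\ell=y_{\ell''}$, since both are the output of $\ell(k)$ for this input. Hence $\ell'(k')$, which belongs to $\ell''$, explains the record of $\ell$ on $J$. This contradicts Lemma~\ref{lem:ball}(iii). The second record is treated in the same way.
\end{proof}

\section{Proof of Theorem \ref{th:min}}\label{app:min}

The stable cascade \eqref{eq:obs} has the first property of Definition~\ref{def:exact}. By Theorem~\ref{th:inj}, the equation $G(0)\vartheta=c(0)$ is solvable in steady state. So \eqref{eq:inv} satisfies \eqref{eq:normal} and explains the record. This proves the upper bound.

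For the lower bound we use the Borsuk--Ulam theorem \cite{Ma} in the following form. If $\mathcal P\subset\RR^m$ is a compact convex set with nonempty interior and $\mathcal P=-\mathcal P$, then every continuous map from $\partial\mathcal P$ to $\RR^N$ with $N<m$ takes the same value at some pair of points $P$ and $-P$.

Assume that \eqref{eq:any} is exact and that $N<6n$. Take $s_0=1$ in Appendix~\ref{app:lines}. By Lemma~\ref{lem:ball}(i) and compactness, the records of the lines in $\mathcal B$ are uniformly bounded on $(-\infty,0]$.

\medskip\noindent\textbf{Step 1: The observer state determines the line.}
Let $\zeta$ and $\zeta'$ be bounded solutions on $(-\infty,0]$, driven by the records of $\ell,\ell'\in\mathcal B$, with $\zeta(0)=\zeta'(0)$. We claim that $\ell=\ell'$.

The point $h(\zeta(0))$ explains both records, so $y_\ell(0)=y_{\ell'}(0)$. If $\ell\ne\ell'$, continue the records as in Lemma~\ref{lem:cont}. The two solutions extend to some interval $[0,\epsilon]$, on which they coincide. By time invariance and exactness, the coordinate $b_1$ of $h(\zeta(\epsilon))$ equals both $k$ and $k'$, which is impossible.

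\medskip\noindent\textbf{Step 2: A family of records with $6n$ parameters.}
Let
\[
\mathcal P=\{v\in\RR^{6n-3}:|v|\le\rho\}\times[-1,1]^3,\qquad P=(v,\sigma,\tau,\omega).
\]
Define the functions
\[
g(\tau)=\min\{1,\max\{0,\tau+\tfrac12\}\},\qquad
\dz(\omega)=\sign(\omega)\max\{0,|\omega|-\tfrac12\},
\]
and put
\[
\ell_P=\ell_0+g(\tau)v\in\mathcal B,\qquad\eta_P=g(\tau)\omega+\dz(\omega).
\]
Since $g(\tau)+g(-\tau)=1$,
\begin{equation}\label{eq:anti}
\ell_P-\ell_{-P}=v,\qquad\eta_P-\eta_{-P}=\omega+2\dz(\omega).
\end{equation}

For an integer $k\ge4$, define a record $R_k(P)$ on $(-\infty,0]$ as follows. The system has the parameter of $\ell_P(k+\sigma)$. Until time $-1/k$, it follows the trajectory $x^0+(k+\sigma)x^1$ given by \eqref{eq:line}. Its input is
\[
u=u_{\ell_P}+\eta_P\,1_{[-1/k,0]}+(1+\tau)\,1_{[-1/k^2,0]} .
\]
For fixed $k$, this record depends continuously on $P$, uniformly on compact time intervals. It has three further properties.
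\begin{enumerate}
\item[(a)] If $\tau>-1$, the record is informative and its explanation has $b_1=k+\sigma$.
\item[(b)] If $\tau\le-1/2$, the record coincides with that of $\ell_0$ before time $-1/k$. If $\tau=-1$ and $|\omega|\le1/2$, they coincide on $(-\infty,0]$.
\item[(c)] The records are bounded uniformly in $k$ and $P$. Uniformly in $P$, their final output is
\[
y(0)=y_{\ell_P}(0)+\eta_P\int_0^1\exp(-a^1_1s)\,ds+O(1/k),
\]
where $a^1_1$ is the corresponding coordinate of $\ell_P$.
\end{enumerate}
Property (a) follows from Lemmas~\ref{lem:two} and~\ref{lem:ball}(ii), since the input jumps at time $-1/k^2$. Property (b) follows from the definitions. For (c), let $\delta$ be the deviation of the state from $x^0+(k+\sigma)x^1$. In the time $s=kt\in[-1,0]$, it satisfies $\delta(-1)=0$ and
\[
\frac{d\delta}{ds}=\big(-a^1C+O(1/k)\big)\delta+\big(b^1+O(1/k)\big)\big(\eta_P+(1+\tau)1_{[-1/k,0]}(s)\big).
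\]
By Gronwall's inequality, $\delta$ is within $O(1/k)$ of the solution of $d\delta/ds=-a^1\delta_1+b^1\eta_P$ with the same initial value. As $b^1_1=1$, this gives (c).

\medskip\noindent\textbf{Step 3: Antipodal records with the same observer state.}
For a record $R$ of the family and an integer $j\ge1$, let $\zeta_j[R]$ be the solution on $[-j,0]$ which starts from $0$. By (c) and Definition~\ref{def:exact}, all these solutions have a common bound. Since $F$ is continuous, they also have a common Lipschitz constant in time. The Arzel\`a--Ascoli theorem thus allows us to extract locally uniformly convergent subsequences. If the driving records converge almost everywhere, dominated convergence in the integral equation shows that the limit is a solution driven by the limit record.

First fix a sequence of integers $j\to\infty$ along which the solutions driven by the record of $\ell_0$ converge. Call the limit $\bar\zeta$, and let $\bar k$ be the coordinate $b_1$ of $h(\bar\zeta(0))$.

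Now fix $k\ge4$. For each $j$ in this sequence, the map $P\mapsto\zeta_j[R_k(P)](0)$ is continuous. By the Borsuk--Ulam theorem, it takes the same value at two points $\pm P_{k,j}\in\partial\mathcal P$. Along a subsequence, $P_{k,j}$ tends to a point $P_k=(v_k,\sigma_k,\tau_k,\omega_k)\in\partial\mathcal P$ and the two solutions converge. Their limits $\zeta_k^\pm$ are bounded solutions on $(-\infty,0]$, driven by $R_k(\pm P_k)$, and
\begin{equation}\label{eq:same}
\zeta_k^+(0)=\zeta_k^-(0).
\end{equation}
Moreover,
\begin{equation}\label{eq:default}
|\tau_k|=1\ \text{ and }\ |\omega_k|\le\tfrac12\quad\Longrightarrow\quad\zeta_k^\pm(0)=\bar\zeta(0).
\end{equation}
To see this, suppose by symmetry that $\tau_k=-1$. For large $j$, (b) shows that $R_k(P_{k,j})$ is the record of $\ell_0$ before time $-1/k$. So $\zeta_k^+=\bar\zeta$ up to that time. After it, these two solutions are driven by the same record, again by (b), and they remain equal.

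\medskip\noindent\textbf{Step 4: Conclusion.}
Let $k\to\infty$ along a subsequence on which $P_k$ tends to some $P^*=(v^*,\sigma^*,\tau^*,\omega^*)$ and the $\zeta_k^\pm$ converge. The limits are bounded solutions driven by the records of $\ell_{P^*}$ and $\ell_{-P^*}$, and they agree at time $0$. Step~1 and \eqref{eq:anti} give $v^*=0$, so $\ell_{P^*}=\ell_{-P^*}=\ell_0$.

By \eqref{eq:same}, a single point explains both $R_k(P_k)$ and $R_k(-P_k)$. These records therefore have the same final output. Passing to the limit in (c) gives $\eta_{P^*}=\eta_{-P^*}$, and $\omega^*=0$ by \eqref{eq:anti}.

We can thus pick $k>\bar k+1$ such that $|v_k|<\rho$ and $|\omega_k|<1/2$. At least one of the records $R_k(\pm P_k)$ is informative by (a), so the common estimate has $b_1\ge k-1>\bar k$. In view of \eqref{eq:default}, this forces $|\tau_k|<1$. Then both records are informative, so $k+\sigma_k=k-\sigma_k$ and $\sigma_k=0$. Hence $P_k$ lies in the interior of $\mathcal P$, a contradiction.

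\section{Proof of Theorem \ref{th:finite}}\label{app:finite}

\noindent\textbf{Part 1: Construction.}
Start $z$ and $w$ from zero and let $\bar\phi=(z,w,\exp(\Lambda t)\one)\in\RR^{3n}$. Integrate
\[
\dot{\bar c}=-\mu\bar c+\bar\phi y,\qquad\dot{\bar d}=-\mu\bar d+\bar\phi u,\qquad\bar c(0)=\bar d(0)=0 .
\]
The state $(z,w,\bar c,\bar d)$ has dimension $8n$. The vector $\bar\phi$ satisfies an equation of the form \eqref{eq:phi}, with $L_y$ and $L_u$ completed by zeros. Let $\bar G$ be the corresponding matrix \eqref{eq:G}; its initial value is a known constant. By Lemma~\ref{lem:gram},
\[
\Gamma(t):=\bar G(t)-\exp(-\mu t)\bar G(0)=\int_0^t\exp(-\mu(t-s))\,\bar\phi\bar\phi^\top ds .
\]
Define the estimate at time $t$ by
\[
(\hat\vartheta,\hat\chi_0)=\Gamma(t)^+\bar c(t),\qquad
\hat\chi=\Phi(t)\hat\vartheta+\exp(\Lambda t)\hat\chi_0 .
\]
By \eqref{eq:err}, $y=\bar\phi^\top(\vartheta,\chi(0))$, so $\bar c(t)=\Gamma(t)(\vartheta,\chi(0))$. The difference between $(\hat\vartheta,\hat\chi_0)$ and $(\vartheta,\chi(0))$ is therefore in the kernel of $\Gamma(t)$, and $y=\bar\phi^\top(\hat\vartheta,\hat\chi_0)$ on $[0,t]$. It follows that $s\mapsto\Phi(s)\hat\vartheta+\exp(\Lambda s)\hat\chi_0$ solves \eqref{eq:chi} on $[0,t]$, with parameter $\hat\vartheta$ and output $y$. So the estimate explains the record.

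\medskip\noindent\textbf{Part 2: Lower bound.}
Translate time so that the observer starts at $-1$, and take $s_0=-1$ in Appendix~\ref{app:lines}. After reducing $\rho$, the following two properties hold for all $\ell,\ell'\in\mathcal B$ and $k,k'\in[3,9]$.
\begin{itemize}
\item The system with the parameter of $\ell(k)$ is Hurwitz. Indeed, for $\ell=\ell_0$ its characteristic polynomial is $(s+1)^n+k/10$.
\item If $|k-k'|\ge1$, the system \eqref{eq:line} is Hurwitz for any line of $\mathcal L$ containing two points with the parameters of $\ell(k)$ and $\ell'(k')$. Indeed, its matrix is a continuous function of these two parameters, and is that of $\ell_0$ when $\ell=\ell'=\ell_0$.
\end{itemize}
All the systems used below are thus Hurwitz and controllable, and all the inputs are bounded on $[-1,\infty)$.

For a record on $[-1,0]$, let $\Psi=(\zeta(0),y(0))\in\RR^{N+1}$. Two records with the same $\Psi$ and the same continuation lead to the same estimates for all $t>0$. This has two consequences.
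\begin{enumerate}
\item[(d)] Distinct lines of $\mathcal B$ have distinct $\Psi$, by Lemma~\ref{lem:cont}.
\item[(e)] Two informative records, produced with the parameters of $\ell(k)$ and $\ell'(k')$ as above, have distinct $\Psi$ if $|k-k'|\ge1$. Otherwise, continue both by the record of the line through their explanations. The same estimate would converge to two different parameters.
\end{enumerate}

Suppose that $N\le6n-3$. Let $\mathcal P'=\{|v|\le\rho\}\times[-1,1]^2\subset\RR^{6n-1}$, with points $P=(v,\sigma,\tau)$, and let $\ell_P=\ell_0+g(\tau)v$ as before. Fix $k\in\{4,8\}$. For $0<\epsilon<1$, consider the record of the system which follows the trajectory of $\ell_P(k+\sigma)$ until time $-\epsilon$ and has input
\[
u=u_{\ell_P}+(1+\tau)1_{[-\epsilon,0]} .
\]
It is informative if $\tau>-1$, and it is the record of $\ell_0$ if $\tau=-1$.

Since $N+1<6n-1$, the Borsuk--Ulam theorem gives $P_\epsilon=(v_\epsilon,\sigma_\epsilon,\tau_\epsilon)\in\partial\mathcal P'$ such that $P_\epsilon$ and $-P_\epsilon$ have the same $\Psi$. Let $P^*$ be a limit point of $P_\epsilon$ as $\epsilon\to0$. By continuous dependence, the lines $\ell_{P^*}$ and $\ell_{-P^*}$ have the same $\Psi$, so they are equal by (d). Hence $v_\epsilon\to0$.

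For small $\epsilon$, we therefore have $|\tau_\epsilon|=1$ or $|\sigma_\epsilon|=1$. The case $|\tau_\epsilon|<1$, $|\sigma_\epsilon|=1$ is excluded by (e). So $|\tau_\epsilon|=1$, which means that an informative record of the family, with $b_1\in[k-1,k+1]$, has the same $\Psi$ as $\ell_0$. The two records obtained in this way for $k=4$ and $k=8$ contradict (e).

\end{document}
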